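\documentclass[a4paper,twoside,11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathbf A}
\def\C{\mathbf C}
\def\K{\mathbf K}
\def\PP{\mathbf P}
\def\cO{\mathcal O}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\fc{\mathfrak c}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\length}{length}

\title[The local Severi problem in arbitrary characteristic]{Tangent cones, nodal deformations and the local Severi problem in arbitrary characteristic}
\author{Claude}
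\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible components of the Severi strata in the versal deformation of a reduced plane curve singularity, over an algebraically closed field of any characteristic. They correspond to partitions of the set of branches with a genus attached to each block. In particular, all the Severi strata of a plane branch are irreducible. These results were known over the complex numbers. The main step is a degeneration which raises the multiplicity at a fixed point one unit at a time, and which is controlled by limits of tangent cones.
\end{abstract}

\maketitle

\section*{Introduction}

The study of families of nodal plane curves goes back to Severi. His assertion that the irreducible complex plane curves of given degree and genus form an irreducible family was proved by Harris in \cite{H}, see also \cite{R}. In positive characteristic it remained open until the work of Christ, He and Tyomkin \cite{CHT}, which is based on tropical geometry.

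The question has a local form. Let $(C,0)$ be a reduced plane curve germ with branches $C_1,\dots,C_r$ and delta invariant $\delta$. For $0\le k\le\delta$, the {\em Severi stratum} $D(k)$ is the locus in the base of a versal deformation where the fiber has total delta invariant at least $k$. The {\em local Severi problem} asks for the irreducible components of $D(k)$. Over $\C$, the stratum $D(k)$ is the closure of the set of curves with $k$ nodes and $D(\delta)$ is irreducible (see \cite{T,DH}). Shevchishin proved in \cite{Shv} that every component of $D(k)$ contains $D(\delta)$. The components are described in terms of partitions and genera, again over $\C$, in the recent preprint \cite{Sy}. See \cite{FGS,She} for the role of these strata in the theory of compactified Jacobians and Hilbert schemes. To our knowledge the problem was open in positive characteristic, even for a branch.

We solve it over every algebraically closed field. For $J\subset\{1,\dots,r\}$ set $C_J=\bigcup_{i\in J}C_i$. We prove that the components of $D(k)$ are in bijection with the pairs formed by a partition $\cP$ of $\{1,\dots,r\}$ and integers $(h_J)_{J\in\cP}$ such that
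\[
0\le h_J\le \delta(C_J)-|J|+1
\quad\mbox{and}\quad
\sum_{J\in\cP}(h_J+|J|-1)=\delta-k
\]
(see Theorem \ref{main}). Hence all the Severi strata of a branch are irreducible. The inclusions between components do not depend on the characteristic either (see Corollary \ref{order}).

The first step is to show that every component contains $D(\delta)$ (see Theorem \ref{contain}). The usual infinitesimal estimates for equigeneric families fail in positive characteristic (see Remark \ref{fail}). We intersect a component with the loci of curves of growing multiplicity at a fixed point, and we compare the codimension of the intersection with the number of tangent lines which are lost in the limit. This shows that the multiplicity can always be raised by exactly one (see Proposition \ref{raise}), which allows an induction by blowing up. Splitting off a rational curve by a count of dimensions is an idea of \cite{H,R,CH}. Deforming a germ through its blow-up goes back to A'Campo and Gusein-Zade \cite{AC,GZ}.

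The second step is to decide which sets of nodes of a general curve of $D(\delta)$ give the same component when they are smoothed. As in \cite{H} this involves the monodromy of the nodes, which we compute without any tameness assumption (see Proposition \ref{monodromy}). We also exchange nodes at triple points, an operation which appears over $\C$ in \cite{Sy}.

Section \ref{basic} contains the general properties of the Severi strata, with proofs where the characteristic matters. The two steps are carried out in Sections \ref{blow} and \ref{class}.

\section{Plane curve germs, versal deformations and Severi strata}\label{basic}

Our references are \cite{Ha,CGL} for deformations of plane curve singularities and \cite{Ca,KP} for infinitely near points.

\begin{notation}
The ground field $\K$ is algebraically closed. The germ $(C,0)$ is defined by a reduced series in $\K[[x,y]]$. It has multiplicity $m$, branches $C_1,\dots,C_r$ and delta invariant $\delta$. We have
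\begin{equation}\label{deltaJ}
\delta(C_J)=\sum_{i\in J}\delta(C_i)+\sum_{i<j,\ i,j\in J}(C_i,C_j)_0 .
\end{equation}
If $\Gamma$ is a reduced curve, $\delta(\Gamma)$ is the sum of the delta invariants of its singular points. A {\em node} consists of two smooth transversal branches. A {\em sheet} of a variety at a closed point is an irreducible component of its formal germ.
\end{notation}

\subsection{Versal deformations}

Let $F\in A[[x,y]]$ define a versal deformation of $(C,0)$, where $A$ is a power series ring over $\K$, and set $\Lambda=\Spec A$. The scheme $F=F_x=F_y=0$ and its infinitesimal neighborhoods are finite over $\Lambda$. Thus each geometric point of $\Lambda$ defines finitely many plane curve singularities. We denote by $D(k)\subset\Lambda$ the set where the sum of their delta invariants is at least $k$. This sum is upper semicontinuous (cf.\ Lemma \ref{dvr}), and $D(k)$ is closed. A versal deformation is the product of the miniversal one by a smooth germ, so the choice of $F$ is irrelevant.

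Consider a family $(\Gamma_s)_{s\in T}$ of reduced curves on a smooth projective surface, with $T$ a smooth variety. It is {\em versal} at a closed point $s$ if the tangent space of $T$ maps onto the direct sum of the Tjurina algebras of the singular points of $\Gamma_s$. This is an open condition.

\begin{remark}\label{versal}
Suppose that the family is versal at $s$.
\begin{enumerate}
\item[(i)] The formal germ $(T,s)$ is smooth over the product of the miniversal bases of the singular points $q$ of $\Gamma_s$. The set $\{\delta(\Gamma_t)\ge k\}$ is the preimage of the union of the products $\prod_q D_q(k_q)$ with $\sum k_q=k$. If $\Gamma_s$ is nodal, the smoothing parameters $\tau_q$ of the nodes are part of a system of coordinates. The sheets of that set are then the subspaces defined by the vanishing of $k$ of the $\tau_q$.
\item[(ii)] The variety of curves of the family with $k$ distinct marked singular points is smooth of dimension $\dim T-k$ above $s$. Indeed, if $G$ is a local equation, versality says that the three equations $G=G_x=G_y=0$ at each marked point have independent differentials. In the same way, if $(C,0)$ is singular then $F=F_x=F_y=0$ is a regular local scheme. Hence its image $D(1)$ is irreducible.
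\end{enumerate}
\end{remark}

\begin{remark}\label{tjurina}
Let $\cO$ be the complete local ring of a reduced plane curve $g=0$, with normalization $\tilde\cO$ and conductor $\fc$. By Dedekind's formula $(g_x,g_y)\tilde\cO=\fc\cdot(x',y')$, where the derivatives are taken along the normalization. The ideal $(x',y')$ contains the derivatives of the elements of $\fc$. Of two consecutive exponents one is invertible in $\K$, so this ideal contains $\fc$. Multiplying by $\fc$ we get $\fc^3\subset(g_x,g_y)\cO$. In particular the Tjurina number is at most five times the delta invariant. The germ is also determined up to isomorphism by a finite jet of $g$ (see \cite{BGM}).
\end{remark}

\subsection{One-parameter deformations}

The following Lemma is a form of Teissier's theorem on simultaneous normalization \cite{T}.

\begin{lemma}\label{dvr}
Let $R=\K[[t]]$ and let $G\in R[[x,y]]$ be such that $G_{|t=0}$ defines a reduced germ with $\rho$ branches and delta invariant $\delta_0$. Let $\delta_1$ be the total delta invariant of the geometric generic fiber. After a finite extension of $R$ the following holds.
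\begin{enumerate}
\item[(i)] If $G$ has $c$ irreducible factors, then $\delta_0-\delta_1\ge\rho-c\ge0$.
\item[(ii)] If $\delta_0=\delta_1$, the normalization of $R[[x,y]]/(G)$ is a product of $\rho$ rings $R[[z]]$, and it specializes to the normalization of the special fiber.
\end{enumerate}
\end{lemma}
{\em Proof.} We extend $R$ so that all the singular points of the generic fiber, including the infinitely near ones, are rational. Set $\cO=R[[x,y]]/(G)$. Its normalization $\cO'$ is a product of $c$ normal local domains of dimension two, hence $\cO'/t$ has no embedded point. The ring $\cO$ is regular at the generic points of $t=0$. Therefore $\cO'/t$ lies between $\cO/t$ and its normalization. Since $\cO/t\to\cO'/t$ is injective, the finite $R$-module $\cO'/\cO$ is free, and its rank is $\delta_1$. It follows that $\cO'/t$ has delta invariant $\delta_0-\delta_1$.

The ring $\cO'/t$ is a product of $c$ local rings with $\rho$ branches in total. A reduced curve germ with $n$ branches has delta invariant at least $n-1$, which proves (i). In case (ii) the ring $\cO'/t$ is a product of rings $\K[[z]]$, and it suffices to lift $z$. $\Box$

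\subsection{Deformations of the parametrization}\label{param}

A deformation of the parametrization of $(C,0)$ over a power series ring $A'$ induces a deformation of $(C,0)$ (see \cite{CGL}). Its equation $G$ generates the Fitting ideal of the $A'[[x,y]]$-module $A'[[z]]^r$. The map $A'[[x,y]]/(G)\to A'[[z]]^r$ is injective on the closed fiber, so its cokernel is free of rank $\delta$ over $A'$. Thus the total delta invariant is constant.

\begin{lemma}\label{irr}
The stratum $D(\delta)$ is irreducible.
\end{lemma}
{\em Proof.} Suppose that it has two different components. For $i=1,2$ choose an arc $\lambda_i:\Spec\K[[t_i]]\to D(\delta)$ through the closed point which is contained in the $i^{th}$ component and in no other. By Lemma \ref{dvr} we can assume that the deformation along $\lambda_i$ comes from a deformation $\Phi_i$ of the parametrization $\Phi_0$ of $(C,0)$. Then $\Phi_1+\Phi_2-\Phi_0$ defines a deformation over $\K[[t_1,t_2]]$ with constant delta invariant. Its restriction to $t_1t_2=0$ is induced by $(\lambda_1,\lambda_2)$. By versality this map extends to a map $\Spec\K[[t_1,t_2]]\to\Lambda$ which induces the whole deformation. The image is irreducible, lies in $D(\delta)$ and contains both arcs, a contradiction. $\Box$

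\medskip

Let $d_1,\dots,d_r$ be large integers. We denote by $B$ the smooth variety of $r$-tuples of polynomial maps $\varphi_i:\A^1\to\A^2$ of degrees $d_i$. The image of $b\in B$ is a projective curve $\bar C_b$ of degree $d=\sum d_i$.

\begin{lemma}\label{jets}
For general $b\in B$ the affine part of $\bar C_b$ is nodal. Outside a closed subset of codimension at least two it has at most one singular point which is not a node. This point is an ordinary cusp, an ordinary triple point, or a tacnode, that is, two smooth branches with intersection multiplicity two.
\end{lemma}
{\em Proof.} The Taylor coefficients of order at most three, at six distinct points of the source, are independent linear functions of $b$. Hence a condition of codimension $e$ on these coefficients at $n\le6$ unspecified distinct points holds in codimension at least $e-n$. A singular point which is not a node gives a point where the derivative vanishes, or two tangent immersed branches, or three points with the same image. The pair $(e,n)$ is $(2,1)$, $(3,2)$ or $(4,3)$ respectively. The number $e-n$ increases if we also require a degenerate cusp, a contact of order three, a tangency at the triple point, one more branch through the point, or a second singular point which is not a node. $\Box$

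\begin{notation}\label{model}
We choose the degrees in such a way that the sums $\sum_{i\in J}d_i$, for $J\subset\{1,\dots,r\}$, are all distinct. We take $b_0\in B$ general among the tuples which agree at $z=0$ with the parametrization of $(C,0)$ up to a fixed high order. By finite determinacy and the count above, the singularities of $\bar C:=\bar C_{b_0}$ are a point isomorphic to $(C,0)$ and some nodes, which we call {\em outer}. The curve is smooth at infinity because the two leading coefficients of each $\varphi_i$ are general.
\end{notation}

For $b$ near $b_0$ the curve $\bar C_b$ is reduced and has $r$ rational components, so $\delta(\bar C_b)$ is constant. By Lemma \ref{jets} the stratum $D(\delta)$ contains points with nodal fiber.

\subsection{Plane curves of large degree}\label{large}

We fix an integer $N$, large with respect to $\delta$ and $m$. Let $P$ be the vector space of polynomials of degree at most $N$. A non-zero $s\in P$ defines a curve $C_s\subset\PP^2$ of degree $N$. Let $P^\circ$ be the open set where $C_s$ is reduced, $\delta(C_s)\le\delta$, and the multiplicity at the origin $O$ is at most $m$. By Remark \ref{tjurina} the family is versal on $P^\circ$. Adding general terms of high order to a jet of the equation of $(C,0)$, we obtain $f\in P^\circ$ such that $(C_f,O)\simeq(C,0)$ and $C_f$ is smooth elsewhere. We can take for $\Lambda$ the formal germ $(P,f)$.

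\begin{remark}\label{fail}
In characteristic zero, the tangent space to an equigeneric family at a general member is contained in the conductor. In odd characteristic $p$ this is false for $y^2=x^p+t$, since the derivative with respect to $t$ is a unit. For this reason we count constants on infinitely near points, in the manner of \cite{KP}.
\end{remark}

We denote by $\pi:Y\to\PP^2$ the blow-up of $O$, by $E$ the exceptional curve and by $C_s'$ the strict transform of $C_s$.

\begin{lemma}\label{estimate}
Let $W\subset P^\circ$ be an irreducible subvariety. Suppose that its general member $C_s$ has $\delta(C_s)=k$, multiplicity $a\ge0$ at $O$, and $\rho$ branches at $O$. Then
\[
\codim_P W\ge k+2a-\rho .
\]
If equality holds, then $C_s$ is nodal outside $O$ and $C_s'$ is smooth along $E$.
\end{lemma}
{\em Proof.} It suffices to consider the geometric generic member $\Gamma$. Take the proper or infinitely near multiple points of $\Gamma$, and also $O$ if $a>0$. Adding all the points of $\Gamma$ which are proximate to one of these we obtain a cluster $\cQ$. It contains all the satellite points of $\Gamma$. Let $m_q$ be the multiplicity of $\Gamma$ at $q\in\cQ$. The sum of the $m_q$ is bounded in terms of $\delta$.

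By the Hoskin--Deligne formula (see \cite{L}), the curves going through this weighted cluster are those containing a certain scheme of length
\[
\sum_q\binom{m_q+1}{2}=k+\sum_q m_q .
\]
Since $N$ is large, they form a linear subspace of $P$ of this codimension. Set $\epsilon_q=2$ if $q\ne O$ is a proper point, $\epsilon_q=1$ if $q$ is a free infinitely near point, and $\epsilon_q=0$ if $q$ is satellite or $q=O$. The cluster, hence the linear subspace, is defined over a field of transcendence degree at most $\sum\epsilon_q$ over $\K$. As the subspace contains the generic point of $W$, we get
\begin{equation}\label{count}
\codim_PW\ge k+\sum_{q\in\cQ}(m_q-\epsilon_q).
\end{equation}
All the terms of the sum are non-negative. The point $O$ contributes $a$. By the proximity equality, the points proximate to $O$ contribute $a-\nu$, where $\nu\le\rho$ is the number of points of $\Gamma'\cap E$. This proves the inequality.

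In case of equality we have $\nu=\rho$ and all the remaining terms vanish. A singular point other than $O$ is then a double point followed by no multiple or satellite point, that is, a node. Each point of $\Gamma'\cap E$ lies on a single branch of $\Gamma'$. If this branch were singular, the second successor of its last multiple point would be proximate to the two preceding points. It would be a satellite point not proximate to $O$, giving a positive term in (\ref{count}). $\Box$

\begin{proposition}\label{pure}
For $0\le k\le\delta$ the stratum $D(k)$ has pure codimension $k$. At its generic points the fiber has $k$ nodes and no other singularity.
\end{proposition}
{\em Proof.} The assertion holds on the open set of nodal curves by Remark \ref{versal} (i). The stratum $D(\delta)$ is irreducible and meets this open set, so it has codimension $\delta$. This applies to every germ.

Let $V$ be a component of $\{\delta(C_s)\ge k\}\subset P^\circ$, let $s\in V$ be general and set $k'=\delta(C_s)$. At $s$, the variety $V$ contains the locus where all the singular points keep their delta invariants. Hence $\codim V\le k'$. Since $\rho\le a$, Lemma \ref{estimate} implies that $a=0$ and that $C_s$ is nodal. $\Box$

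\medskip

Consequently, the sheets of the set considered in Remark \ref{versal} (i) are exactly the preimages of the products $\prod V_q$, where $V_q$ is a component of $D_q(k_q)$ and $\sum k_q=k$.

\section{Severi components and the blow-up of the origin}\label{blow}

This section is devoted to the following result, which is due to Shevchishin \cite{Shv} when $\K=\C$.

\begin{theorem}\label{contain}
For $0\le k\le\delta$, every irreducible component of $D(k)$ contains $D(\delta)$.
\end{theorem}

\subsection{Curves with a given multiplicity}

We continue with the setting of Section \ref{large}. Let $(U,o)$ be an \'etale neighborhood of $f$ in $P^\circ$. We denote by $U_a\subset U$ the smooth subvariety of curves with multiplicity at least $a$ at $O$. It has codimension $\binom{a+1}2$ for $a\le m$ and is empty for $a>m$. We write $D(k)$ also for the set $\{\delta(C_s)\ge k\}\subset U$. We choose $U$ so that all the irreducible components of the finitely many sets $D(k)\cap U_a$ pass through $o$ and have a single sheet there.

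For $s\in U_a$ set $\Gamma^a_s=\pi^*C_s-aE$. If the multiplicity of $C_s$ at $O$ is $a$, then $\Gamma_s^a=C_s'$ and $\delta(C_s)=\delta(\Gamma_s^a)+\binom a2$. If the multiplicity is $a+1$, then $\Gamma^a_s=C_s'+E$, which is still reduced.

\begin{lemma}\label{horace}
The family $(\Gamma_s^a)_{s\in U_a}$ is versal at every point of $U_a\setminus U_{a+2}$.
\end{lemma}
{\em Proof.} Let $Z$ be the Tjurina scheme of $\Gamma_s^a$. Its length is at most $5(\delta+m)$. We have $Z\cap E\subset C_s'\cap E$. This is clear if $\Gamma^a_s=C_s'$. Otherwise $\Gamma_s^a$ has a local equation $eg$, where $e$ is a coordinate defining $E$, and $\partial(eg)/\partial e\equiv g$ modulo $e$. Thus $\length(Z\cap E)\le a+1$.

We prove by induction on the length that the sections of $\pi^*\cO(N)(-aE)$ restrict surjectively to any finite scheme $Z\subset Y$ with $\length(Z\cap E)\le a+1$ and $a+\length Z\le N$. If $Z$ misses $E$, we multiply the forms of degree $N-a$ by the $a^{th}$ power of a line through $O$ which misses $Z$. Otherwise we use that the sections map onto $H^0(E,\cO_E(a))$, hence onto the functions on $Z\cap E$. It remains to apply the induction hypothesis, with $a+1$ instead of $a$, to the residual scheme of $Z$ with respect to $E$, which is a proper subscheme of $Z$. $\Box$

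\begin{definition}
Let $0\le a\le m$ and $\binom a2\le k\le\delta$. A {\em Severi component of level $a$ and index $k$} is an irreducible component of $D(k)\cap U_a$ which is not contained in $U_{a+1}$.
\end{definition}

\begin{remark}\label{level}
Let $V$ be such a component. By Lemma \ref{horace} and Proposition \ref{pure}, its general member has $\delta(C_s)=k$ and
\[
\codim_UV=\binom{a+1}2+k-\binom a2=k+a .
\]
By Lemma \ref{estimate} the strict transform of this member is nodal and transversal to $E$. At any point outside $U_{a+2}$, the sheets of $V$ lie in the closed subset $\{\delta(\Gamma_t^a)\ge k-\binom a2\}$ of $U_a$ and have the same dimension. Hence they are sheets of this subset.

Lemma \ref{estimate} shows also that no component of $D(k)$ lies in $U_1$. Thus the Severi components of level $0$ are the components of the Severi strata.
\end{remark}

\subsection{Limits of tangent cones}

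The next Proposition is the key point of the proof.

\begin{proposition}\label{raise}
Let $V$ be a Severi component of level $a<m$. There exists $s\in V$ such that $C_s$ has multiplicity exactly $a+1$ at $O$ and $C_s'$ is smooth along $E$.
\end{proposition}

Let $k$ be the index of $V$. The tangent cone at $O$ defines a map from $V\setminus U_{a+1}$ to the projective space $\PP^a$ of binary forms of degree $a$. We denote by $\hat V\subset V\times\PP^a$ the closure of its graph.

\begin{lemma}\label{lost}
Let $(s,\Theta)$ be a closed point of $\hat V$ with $s\in U_{a+1}$. Suppose that $\delta(C_s)=k'$ and that $C_s$ has multiplicity $a'$ and $\rho$ branches at $O$. Then the number of lines of $\Theta$ which are not tangent to $C_s$ at $O$ is at most $(k'-k)+(a'-\rho)$.
\end{lemma}
{\em Proof.} Choose an arc $\Spec R\to\hat V$, with $R=\K[[t]]$, centered at $(s,\Theta)$ and whose generic curve has multiplicity $a$ and delta invariant $k$. Let $G\in R[x,y]$ be the corresponding equation. We extend $R$ as in Lemma \ref{dvr} and write $G=G_1\cdots G_c$ with $G_i$ irreducible in $R[[x,y]]$.

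Let $a_i$ be the order of $G_i$ with respect to $(x,y)$ and let $a_i'\ge1$ be the order of ${G_i}_{|t=0}$. Then $a_i\le a_i'$ and $\sum a_i'=a'$. Divide the initial form of $G_i$ by the largest possible power of $t$ and set $t=0$. This gives a non-zero form $\Theta_i$ of degree $a_i$, and $\Theta=\prod\Theta_i$. If $a_i=a_i'$, then $\Theta_i$ is the initial form of ${G_i}_{|t=0}$ and all its lines are tangent to $C_s$. Otherwise $\Theta_i$ has at most $a_i'-1$ lines. The number to be bounded is therefore at most $\sum(a_i'-1)=a'-c$.

Lemma \ref{dvr} at $O$, together with semicontinuity at the other singular points, gives $k'-k\ge\rho-c$. The result follows. $\Box$

\medskip

{\em Proof of Proposition \ref{raise}.} The variety $\hat V$ is the blow-up of $V$ along the ideal generated by the coefficients of degree $a$. The preimage of $U_{a+1}$ is thus a Cartier divisor. It is not empty, since $o\in V\cap U_{a+1}$. Let $\hat W$ be one of its irreducible components, let $W\subset V$ be the image of $\hat W$ and set $\ell=\dim\hat W-\dim W$. By Remark \ref{level} we have
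\[
\codim_UW=k+a+1+\ell .
\]

Take $s\in W$ general, with invariants $k'$, $a'$ and $\rho$. The fiber of $\hat W$ over $s$ has dimension $\ell$. The forms with fewer than $\ell$ distinct lines outside a given finite set make up a subset of $\PP^a$ of dimension less than $\ell$. Hence some $\Theta$ in this fiber has at least $\ell$ lines which are not tangent to $C_s$. By Lemmas \ref{estimate} and \ref{lost} we obtain
\[
k'+2a'-\rho\ \le\ \codim_UW\ \le\ k'+(a+1)+a'-\rho .
\]
Since $a'\ge a+1$, we conclude that $a'=a+1$ and that equality holds in Lemma \ref{estimate}. $\Box$

\medskip

{\em Proof of Theorem \ref{contain}.} The result holds if $\delta\le2$, because $D(0)$, $D(1)$ and $D(\delta)$ are irreducible. We argue by induction on the pair $(m,\delta)$, ordered lexicographically, and we assume $m\ge2$. The theorem is then known for:
\begin{enumerate}
\item[(a)] the singular points of the strict transform of $(C,0)$;
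\item[(b)] two smooth branches with intersection multiplicity $j\le m$. If $m\ge3$ this germ has smaller multiplicity, and if $m=2$ its delta invariant $j$ is at most two.
\end{enumerate}
We show by descending induction on $a$ that {\em every Severi component $V$ of level $a$ contains a Severi component of level $a$ and index $\delta$.} For $a=0$ this is the theorem, by Lemma \ref{irr}.

Suppose that $a=m$. By Remark \ref{level}, the sheet of $V$ at $o$ comes from a product of components of Severi strata of the singular points of $\Gamma^m_o=C'_o$. By (a) it contains the locus where all these points keep their delta invariants, which is the germ of $D(\delta)\cap U_m$. This settles the case $a=m$.

Suppose now that $a<m$. Let $s$ be any point of $U_{a+1}\setminus U_{a+2}$ such that $C_s'$ is smooth along $E$. The singular points of $\Gamma_s^a=C_s'+E$ on $E$ are of the form (b), and the sum of their delta invariants is $C_s'\cdot E=a+1$. In the formal germ $(U_a,s)$, let $Z$ be the locus where these points keep their delta invariants. By Lemma \ref{horace} it is irreducible of codimension $a+1$. It contains $U_{a+1}$, along which $\Gamma_t^a=C_t'+E$ and $C_t'\cdot E=a+1$. Comparing codimensions we get
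\begin{equation}\label{Z}
Z=(U_{a+1},s).
\end{equation}

We use (\ref{Z}) first at a point $s\in V$ given by Proposition \ref{raise}. A sheet of $V$ at $s$ comes from a product $\prod V_q$, where $q$ runs over the singular points of $\Gamma_s^a$ and $V_q$ is a component of $D_q(k_q)$. By (b) this sheet contains the subset of $Z$ defined by the factors $V_q$ with $q\notin E$. This subset is irreducible of codimension $\kappa=\sum_{q\notin E}k_q$ in $U_{a+1}$, and $\delta(\Gamma_t^{a+1})\ge\kappa$ on it. It is therefore a sheet of a Severi component of level $a+1$, and this component is contained in $V$. By the descending induction, $V$ contains a Severi component $V'$ of level $a+1$ and index $\delta$.

We use (\ref{Z}) again at a general point $s$ of $V'$. By Remark \ref{level} the curve $\Gamma_s^a$ is nodal, with $a+1$ nodes on $E$. A sheet of $V$ at $s$ is defined in $U_a$ by the equations $\tau_q=0$, for $q$ in a set $Q$ of nodes. It is not contained in $U_{a+1}$, so by (\ref{Z}) there is a node $q_0\in E$ which is not in $Q$. Hence $V$ contains the sheet
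\[
\{\tau_q=0\mbox{ for all } q\ne q_0\},
\]
which is not contained in $U_{a+1}$ either. This is a sheet of a Severi component of level $a$ and index
\[
\binom a2+a+\delta(C_s')=\binom{a+1}2+\delta(C_s')=\delta . \qquad\Box
\]

\section{Monodromy and classification of the components}\label{class}

\subsection{Components and subgraphs}

We return to the curve $\bar C$ of Notation \ref{model}. The linear system of curves of degree $d$ is versal at $\bar C$. Indeed, by Remark \ref{tjurina} the Tjurina ideal of $\bar C$ contains $\fc(-Z)$, where $\fc$ is the conductor of $\bar C$ and $Z$ is a divisor of degree $4\delta$ on the normalization. By adjunction $\fc(-Z)\otimes\cO(d)$ has degree at least $3d_i-2-4\delta$ on the $i^{th}$ rational component, so its $H^1$ vanishes.

Consider the variety of curves of degree $d$ with as many marked singular points as $\bar C$ has outer nodes. At the point given by $\bar C$ and these nodes it is smooth, and its formal germ is a versal base for $(C,0)$. Let $(U',o)$ be an \'etale neighborhood of this point on which the linear system is versal and the marked points are nodes. We call the unmarked singular points {\em inner} and we use them to define $D(k)\subset U'$. As before, we assume that every component of $D(k)$ passes through $o$ and has a single sheet there.

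Let $\Sigma_k$ be the variety of pairs $(s,Q)$, where $s\in U'$ and $Q$ is a set of $k$ distinct inner singular points. It is smooth of dimension $\dim U'-k$ by Remark \ref{versal} (ii). The map $\Sigma_k\to D(k)$ is quasi-finite, and it is finite over the set of nodal curves. It is bijective over the dense set of curves with exactly $k$ inner nodes. Hence the irreducible components of $D(k)$ correspond bijectively to the {\em connected} components of $\Sigma_k$.

Let $B^h$ be the spectrum of the henselization of the local ring of $B$ at $b_0$, and let $\eta$ be a geometric generic point of $B^h$. The outer nodes are transversal intersections of immersed branches, so they persist over $B^h$. We obtain a map $\psi:B^h\to U'$ with image in $D(\delta)$.

\begin{notation}
We denote by $\cN$ the set of the $\delta$ inner nodes of $\bar C_\eta$, and by $\cN_{ij}=\cN_{ji}$ the subset of nodes whose two branches lie on the components $i$ and $j$. We have $|\cN_{ii}|=\delta(C_i)$, and $|\cN_{ij}|=(C_i,C_j)_0\ge1$ if $i\ne j$. We view $\cN$ as the set of edges of a graph with vertices $1,\dots,r$, in which $\cN_{ii}$ consists of loops. For $S\subset\cN$ and $k=\delta-|S|$, we denote by $V(S)$ the component of $D(k)$ determined by the geometric point $(\psi(\eta),\cN\setminus S)$ of $\Sigma_k$. It is the component obtained by smoothing the nodes in $S$.
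\end{notation}

\begin{definition}
A {\em type} is a pair $(\cP,h)$ formed by a partition $\cP$ of $\{1,\dots,r\}$ and integers $0\le h_J\le\delta(C_J)-|J|+1$, for $J\in\cP$. Its {\em weight} is $\sum_J(h_J+|J|-1)$. The type of $S\subset\cN$ is given by the connected components of the graph with vertices $1,\dots,r$ and edges $S$, together with their first Betti numbers. Its weight is $|S|$.
\end{definition}

\begin{theorem}\label{main}
Every irreducible component of $D(k)$ is of the form $V(S)$, and $V(S)=V(S')$ if and only if $S$ and $S'$ have the same type. This defines a bijection between the components of $D(k)$ and the types of weight $\delta-k$.
\end{theorem}

The proof rests on three Propositions, which we establish first.

\subsection{Permutations and exchanges of nodes}

\begin{proposition}\label{monodromy}
The absolute Galois group of the function field of $B^h$ acts on $\cN$ through the full product of the symmetric groups of the sets $\cN_{ij}$. In particular, $V(S)$ depends only on the numbers $|S\cap\cN_{ij}|$.
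\end{proposition}
{\em Proof.} For $i<j$ consider the subscheme of $B\times\A^1\times\A^1$ defined by $\varphi_i(z)=\varphi_j(w)$. For $i=j$ consider the subscheme of $B\times\mathrm{Sym}^2\A^1$ defined by
\[
\frac{\varphi_i(z)-\varphi_i(w)}{z-w}=0 .
\]
These equations can be solved for the constant, respectively the linear, coefficients of $\varphi_i$. Thus they define smooth varieties of the same dimension as $B$. Let $X_{ij}$ be the henselization at the point $b=b_0$, $z=w=0$, with $X_{ii}=\emptyset$ if $C_i$ is smooth. This point is isolated in its fiber over $B$. Hence $X_{ij}$ is a regular local scheme, finite and flat over $B^h$. Its fiber over $\eta$ is the set $\cN_{ij}$, and it is reduced because the branches of a node are transversal. Since $X_{ij}$ is irreducible, the orbits of the image $M$ of the Galois group are the non-empty sets $\cN_{ij}$.

Consider a point of codimension one of $B^h$. The inner singularities of its curve have total delta invariant $\delta$ and are described by Lemma \ref{jets}. A node, a cusp, a triple point and a tacnode give respectively $1,1,3,1$ geometric points in the fiber of $\bigsqcup X_{ij}$, while their delta invariants are $1,1,3,2$. The fiber has therefore at least $\delta-1$ geometric points. The specialization map from $\cN$ to these points is surjective by flatness, and the corresponding inertia group preserves its fibers. Hence every inertia group in codimension one is trivial or generated by a single transposition.

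These inertia groups generate a normal subgroup of $M$. The normalization of $B^h$ in its fixed field is unramified in codimension one. It is \'etale by the purity of the branch locus (\cite{SGA}, Exp.~X, Th\'eor\`eme 3.1), hence trivial since $B^h$ is strictly henselian. Thus $M$ is generated by transpositions, and such a group is the product of the symmetric groups of its orbits. The last assertion holds because conjugate geometric points of $\Sigma_k$ lie on the same component. $\Box$

\medskip

A {\em triangle} is a set of three distinct edges taken from $\cN_{ij}$, $\cN_{il}$ and $\cN_{jl}$ respectively, with $l\notin\{i,j\}$. We allow $i=j$, in which case it consists of a loop and two parallel edges. If $S$ contains exactly two edges of a triangle, an {\em exchange} replaces one of them by the third edge.

\begin{proposition}\label{exchange}
An exchange does not modify $V(S)$.
\end{proposition}
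{\em Proof.} A point of $X_{ij}$ determines a singular point of the corresponding curve. Evaluating the equation of the $l^{th}$ component at this point we get a function on $X_{ij}$. It vanishes at the closed point, and it is not zero since $\bar C_\eta$ is nodal. Hence it vanishes at a point of codimension one, whose image in $B^h$ also has codimension one. By Lemma \ref{jets} the singular point is there an ordinary triple point $q$, and all the other singular points are nodes.

The elements of $\cN$ which specialize to $q$ form a triangle $\{e_1,e_2,e_3\}$ with the given indices. The others specialize to distinct nodes. For any $Q\subset\cN$ disjoint from this triangle, the three geometric points $(\psi(\eta),Q\cup\{e_n\})$ of $\Sigma_{|Q|+1}$ have a common specialization. They lie therefore on the same connected component. This proves the assertion for one triangle with indices $i,j,l$, and Proposition \ref{monodromy} gives it for all of them. $\Box$

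\begin{proposition}\label{graph}
Two subsets of $\cN$ of the same type are related by exchanges and by permutations of the sets $\cN_{ij}$.
\end{proposition}
{\em Proof.} We can treat each block separately, so we assume that the graphs are connected. Fix a path $L\subset\cN$ with one edge in each $\cN_{i,i+1}$, for $1\le i<r$. We first transform a connected graph $S$ into one which contains $L$.

If a vertex $j$ is at distance two from $1$, through a vertex $i$, we exchange the edge $ij$ for an edge $1j$. Repeating this, we make $1$ adjacent to all the other vertices. Suppose that $S$ contains a path through $1,\dots,i$ and an edge $ij$ for each $j>i$. For each $j>i+1$ which is not adjacent to $i+1$, we exchange the edge $ij$ for an edge joining $i+1$ and $j$. This gives the same property for $i+1$. At the end, after a permutation, we have $L\subset S$.

Call a transposition of two edges of $\cN\setminus L$ admissible if these edges lie in the same set $\cN_{ij}$ or form a triangle with an edge of $L$. On a set containing $L$, it acts trivially or by one of the allowed operations. It suffices to show that the admissible transpositions generate a transitive group. They then generate the symmetric group of $\cN\setminus L$, and sets of the same type have the same cardinality.

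Transitivity is clear if $r=1$. Let $r\ge2$. If there is a loop at $i$, then $C_i$ is singular and $|\cN_{il}|\ge2$ for all $l\ne i$. The loop can thus be transposed with an edge outside $L$ joining $i$ to $i+1$ or to $i-1$. An edge of $\cN_{ij}\setminus L$ with $i<j$ and $(i,j)\ne(1,r)$ can be transposed with an edge of $\cN_{i-1,j}$ or of $\cN_{i,j+1}$, and such an edge is not in $L$. In this way every edge of $\cN\setminus L$ is moved into $\cN_{1r}\setminus L$, on which the group is transitive. $\Box$

\medskip

{\em Proof of Theorem \ref{main}.} By Theorem \ref{contain}, a component of $D(k)$ contains $\psi(\eta)$. Since $\Sigma_k\to D(k)$ is finite over the nodal curves, the corresponding component of $\Sigma_k$ has a point over $\psi(\eta)$. Hence the component is of the form $V(S)$. By Propositions \ref{monodromy}, \ref{exchange} and \ref{graph}, it depends only on the type of $S$.

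Conversely, consider the open subset of $\Sigma_k$ of pairs $(s,Q)$ whose curve is nodal. It meets each component of $\Sigma_k$ in a connected set. Normalizing the outer nodes and the nodes in $Q$, we get over it a flat family of nodal curves mapping to $\PP^2$. The degrees and the arithmetic genera of the connected components of the geometric fibers are locally constant. At $(\psi(\eta),\cN\setminus S)$ the fiber consists of $r$ projective lines glued along $S$. If $S$ has type $(\cP,h)$, its connected components have degrees $\sum_{i\in J}d_i$ and genera $h_J$, for $J\in\cP$. By the choice of the $d_i$ these numbers determine $(\cP,h)$. Thus $V(S)$ determines the type of $S$.

Finally every type occurs. By (\ref{deltaJ}) there are $\delta(C_J)$ edges with both ends in a block $J$, and they form a connected graph. We choose a spanning tree of it and $h_J$ further edges. $\Box$

\subsection{Number of components and inclusions}

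\begin{corollary}\label{number}
The number of irreducible components of $D(k)$ is the coefficient of $t^{\delta-k}$ in
\[
\sum_{\cP}\ \prod_{J\in\cP}\left(t^{|J|-1}+t^{|J|}+\cdots+t^{\delta(C_J)}\right),
\]
where $\cP$ runs over the partitions of $\{1,\dots,r\}$. In particular, all the Severi strata of a plane branch are irreducible.
\end{corollary}

\begin{example}
For an ordinary triple point this polynomial is $1+3t+t^2+t^3$. The three components of $D(2)$ correspond to the choice of the branch which remains a separate component. For $y(y^2-x^3)=0$ we have $\delta=4$ and the polynomial is $(1+t)+(t+t^2+t^3+t^4)$. Only $D(3)$ is reducible. Along one of its components the cusp is smoothed and the line is kept. Along the other the two branches merge into a curve of genus zero. This holds in every characteristic, including $2$ and $3$.
\end{example}

\begin{corollary}\label{order}
The component of type $(\cP',h')$ is contained in the component of type $(\cP,h)$ if and only if $\cP'$ refines $\cP$ and $\sum_{J'\subset J}h'_{J'}\le h_J$ for every $J\in\cP$.
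\end{corollary}
{\em Proof.} Both components contain $D(\delta)$. By Remark \ref{versal} (i) at a nodal point of $D(\delta)$, the inclusion holds if and only if there are sets $S'\subset S$ of the given types. The stated conditions are necessary, since the first Betti number of a subgraph is at most that of the graph. If they hold, start with any $S'$ of type $(\cP',h')$. Join its components inside each $J\in\cP$ without creating cycles, and then add edges with both ends in $J$ until the Betti number is $h_J$. $\Box$

{\small
\begin{thebibliography}{GGGGG}

\bibitem[A'C]{AC} {\sc A'Campo, N.}, Le groupe de monodromie du d\'eploiement des singularit\'es isol\'ees de courbes planes I, {\em Math. Ann.} {\bf 213} (1975), 1--32.

\bibitem[B-G-M]{BGM} {\sc Boubakri, Y., Greuel, G.-M., Markwig, T.}, Invariants of hypersurface singularities in positive characteristic, {\em Rev. Mat. Complut.} {\bf 25} (2012), 61--85.

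\bibitem[C-G-L]{CGL} {\sc Campillo, A., Greuel, G.-M., Lossen, C.}, Equisingular deformations of plane curves in arbitrary characteristic, {\em Compos. Math.} {\bf 143} (2007), 829--882.

\bibitem[C-H]{CH} {\sc Caporaso, L., Harris, J.}, Counting plane curves of any genus, {\em Invent. Math.} {\bf 131} (1998), 345--392.

\bibitem[Ca]{Ca} {\sc Casas-Alvero, E.}, {\em Singularities of plane curves}, London Math. Soc. Lecture Note Ser. 276, Cambridge University Press, 2000.

\bibitem[C-H-T]{CHT} {\sc Christ, K., He, X., Tyomkin, I.}, On the Severi problem in arbitrary characteristic, {\em Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 137} (2023), 1--45.

\bibitem[D-H]{DH} {\sc Diaz, S., Harris, J.}, Ideals associated to deformations of singular plane curves, {\em Trans. Amer. Math. Soc.} {\bf 309} (1988), 433--468.

\bibitem[F-G-S]{FGS} {\sc Fantechi, B., G\"ottsche, L., van Straten, D.}, Euler number of the compactified Jacobian and multiplicity of rational curves, {\em J. Algebraic Geom.} {\bf 8} (1999), 115--133.

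\bibitem[Gr]{SGA} {\sc Grothendieck, A.}, {\em Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[GZ]{GZ} {\sc Gusein-Zade, S.M.}, Dynkin diagrams for singularities of functions of two variables, {\em Funct. Anal. Appl.} {\bf 8} (1974), 295--300.

\bibitem[H]{H} {\sc Harris, J.}, On the Severi problem, {\em Invent. Math.} {\bf 84} (1986), 445--461.

\bibitem[Ha]{Ha} {\sc Hartshorne, R.}, {\em Deformation theory}, Graduate Texts in Math. 257, Springer, 2010.

\bibitem[K-P]{KP} {\sc Kleiman, S., Piene, R.}, Enriques diagrams, arbitrarily near points, and Hilbert schemes (with an appendix by I. Tyomkin), {\em Rend. Lincei Mat. Appl.} {\bf 22} (2011), 411--451.

\bibitem[L]{L} {\sc Lipman, J.}, On complete ideals in regular local rings, {\em Algebraic geometry and commutative algebra, Vol. I}, Kinokuniya, Tokyo, 1988, 203--231.

\bibitem[R]{R} {\sc Ran, Z.}, On nodal plane curves, {\em Invent. Math.} {\bf 86} (1986), 529--534.

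\bibitem[She]{She} {\sc Shende, V.}, Hilbert schemes of points on a locally planar curve and the Severi strata of its versal deformation, {\em Compos. Math.} {\bf 148} (2012), 531--547.

\bibitem[Shv]{Shv} {\sc Shevchishin, V.}, On the local version of the Severi problem, arXiv:math/0207048.

\bibitem[Sy]{Sy} {\em Symplectic isotopy of nodal plane curves and fillings of transverse links}, preprint, arXiv:2612.45384.

\bibitem[T]{T} {\sc Teissier, B.}, R\'esolution simultan\'ee I, {\em S\'eminaire sur les singularit\'es des surfaces}, Lecture Notes in Math. 777, Springer, 1980, 71--81.

\end{thebibliography}
}
\end{document}
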